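\documentclass[11pt,a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\em\textbf{Proof}} }{\hfill$\Box$\\}

\title{Exact Optimality of Principal Axes and Wavelet Bases for Nonlinear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We look for the orthonormal basis in which a class of functions is best approximated, in the worst case, by its $m$ largest coefficients. Since the works of Kashin and Donoho, the basis in which the class is defined has been known to achieve the best rate. We prove that it is exactly optimal, for every $m$ and with constant one, whenever the class is defined by a concave function of the squared coefficients. This covers all ellipsoids, as well as the Besov and Triebel--Lizorkin bodies with $p,q\le 2$. The same basis minimizes the worst case ideal risk and the worst case risk of soft thresholding. In the Besov scale with $q\le2$, the wavelet basis is optimal for a given $m\ge2$ if and only if $p\le2$. For weighted $\ell_p$ bodies we obtain the optimal error explicitly and show that the optimal basis is unique. As a consequence, the Karhunen--Lo\`eve basis gives the fastest tail decay to the nonlinear approximation error of a Gaussian vector. The proofs rely on a majorization inequality for quadratic forms on subspaces.
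\end{abstract}

\section{Introduction and notations}

Representing a curve or a signal with a few coefficients in an orthonormal basis is a basic step in compression and in nonparametric estimation. When the retained coefficients are fixed in advance, the best choice is classical. The principal axes are optimal for an ellipsoid (Kolmogorov, 1936), and the principal components, or Karhunen--Lo\`eve basis, are optimal for a random function. In both cases optimality is exact and holds for every number of terms.

In practice one often keeps the $m$ largest coefficients of each signal, so that the approximation is nonlinear (DeVore, 1998). The best basis problem is then to find the orthonormal basis which minimizes the largest error over a given class. Kashin (1985) obtained lower bounds valid for all orthonormal systems by embedding cubes in the class, a method developed further by Kashin and Temlyakov (1994). Donoho (1993) proved that no orthonormal basis improves on the exponent of convergence of an unconditional basis of the class, both for compression and for statistical estimation. This result is one of the main theoretical arguments in favor of wavelets. DeVore \textit{et al.} (2003) studied the same selection problem for errors measured in $L_p$. All these works compare rates, and they leave room for another basis to be better by a constant factor. Exact errors have been computed for some classes (Stepanets, 2001), but in the basis which defines the class. To our knowledge, the exact minimizer over all bases has not been identified, even for ellipsoids.

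For random functions, Mallat and Zeitouni (2011) conjectured that the Karhunen--Lo\`eve basis minimizes the mean squared $m$-term error of a Gaussian vector, and proved it for $m=1$. Litvak and Tikhomirov (2018) obtained the inequality up to a universal factor, and Gao \textit{et al.} (2026) obtained it up to a factor $1+O(m^{-1/2})$ on the retained energy.

We solve here the worst case problem for the classes defined by a concave function of the squared coefficients, which include the usual models of sparsity. In fact more is true. In any competing basis, each element of a compact class of this kind is matched by another one, with the same norm, whose error is at least as large for all $m$ at once. For Gaussian vectors this gives the optimality of the Karhunen--Lo\`eve basis for the tail exponent of the error. We do not prove the conjecture of Mallat and Zeitouni on the mean error, which remains open.

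The closest earlier result is a theorem of Ball and Prodromou (2009). It states that, for a nonnegative quadratic form on a subspace of $\mathbb R^n$, the section of $[-1,1]^n$ by this subspace contains a point at which the form is at least its trace. Our main tool replaces the cube by an arbitrary majorization constraint, and the trace by a weighted sum of eigenvalues. Moving in a subspace while the saturated coordinates are kept fixed is an old device, found for instance in Pietsch (1974) and in the cube method of Deville and Till\'e (2004).

Section 2 describes the framework and the classes under study. Section 3 contains the results, with the majorization inequality in Section 3.1, the optimality theorem in Section 3.2, exact values and uniqueness in Section 3.3 and Gaussian tails in Section 3.4. Section 4 works out the case of Sobolev balls. All the proofs are deferred to an Appendix.

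For a real sequence $c\in\ell^2$, we write $c_{(1)}\ge c_{(2)}\ge\cdots$ for the largest of the $|c_i|$ in decreasing order, and
$$
S_m(c)=\sum_{i=1}^m c_{(i)}^2,\qquad \sigma_m(c)=\left(\|c\|^2-S_m(c)\right)^{1/2},\qquad m\ge0 .
$$
Finite sequences are completed with zeros. The quantity $\sigma_m(c)$ is the distance from $c$ to the sequences with at most $m$ nonzero terms, so that it is positively homogeneous and $1$-Lipschitz.

\section{Best basis framework}

\subsection{The $m$-term error of a class}

Let $H$ be a real separable Hilbert space, with finite or infinite dimension, and let $e=(e_i)$ be a reference orthonormal basis. We write $x_i=\langle x,e_i\rangle$. For any orthonormal basis $\Psi=(\psi_i)$, the map $T_\Psi x=(\langle x,\psi_i\rangle)_i$ is a linear isometry from $H$ into $\ell^2$. The error made by keeping the $m$ largest coefficients of $x$ in this basis, and its largest value over a class $\Theta\subset H$, are
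$$
\sigma_m(x,\Psi)=\sigma_m(T_\Psi x),\qquad \sigma_m(\Theta,\Psi)=\sup_{x\in\Theta}\sigma_m(x,\Psi).
$$
We say that $\Psi$ is \textit{optimal} for $m$ if it minimizes $\sigma_m(\Theta,\cdot)$ among all the orthonormal bases of $H$.

We also consider the additive criteria
\begin{equation}\label{additive}
L_\varphi(x,\Psi)=\sum_i\varphi\left(\langle x,\psi_i\rangle^2\right),
\end{equation}
where $\varphi$ is continuous, concave and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$. The choice $\varphi(u)=\min(u,\varepsilon^2)$ gives the ideal risk of Donoho and Johnstone (1994) at noise level $\varepsilon$. The choice $\varphi(u)=u^{r/2}$, $0<r<2$, gives the usual $\ell_r$ measure of sparsity.

\subsection{Concave classes}

We study nonempty classes of the form
\begin{equation}\label{class}
\Theta=\left\{x\in H:\ G(x_1^2,x_2^2,\ldots)\le1\right\},
\end{equation}
where $G$ is defined on nonnegative sequences and takes its values in $[0,\infty]$. Two conditions are imposed.
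\begin{itemize}
\item[\textbf{(A1)}] $G$ is nondecreasing for the coordinatewise order.
\item[\textbf{(A2)}] For each finite set $J$, the restriction of $G$ to the sequences which vanish outside $J$ is finite and concave.
\end{itemize}
Neither convexity of $\Theta$ nor homogeneity of $G$ is required.

\medskip
\noindent\textbf{Example 1.} \textit{For $a_1\ge a_2\ge\cdots>0$ and $0<p\le2$, the weighted $\ell_p$ body
$$
\Theta_p(a)=\Big\{x\in H:\ \sum_i|x_i/a_i|^p\le1\Big\}
$$
corresponds to $G(z)=\sum_ia_i^{-p}z_i^{p/2}$, which satisfies (A1) and (A2). For $p=2$ it is the ellipsoid with principal axes $e_i$ and semi-axes $a_i$.}

\medskip
\noindent\textbf{Example 2.} \textit{Let $e$ be an orthonormal wavelet basis with $2^j$ elements at level $j\ge0$, and let $x_{j\cdot}$ be the vector of coefficients of $x$ at that level. For $0<p,q<\infty$ and $s>\max(1/p-1/2,0)$, the Besov body $\Theta^s_{p,q}$ is defined, as in Donoho and Johnstone (1998), by
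$$
\|x\|_{s,p,q}=\Big(\sum_{j\ge0}w_j^q\,\|x_{j\cdot}\|_p^q\Big)^{1/q}\le1,\qquad w_j=2^{j(s+1/2-1/p)} .
$$
It is compact in $H$, since it is closed and the energy of level $j$ decays geometrically, uniformly over the body. It corresponds to $G(z)=\|(w_j^2\|z_{j\cdot}\|_{p/2})_j\|_{q/2}$. For $0<\alpha\le1$, the functional $\|\cdot\|_\alpha$ is nondecreasing and concave on nonnegative vectors, by the reverse Minkowski inequality. Hence (A1) and (A2) hold when $p\le2$ and $q\le2$.}

\textit{In the same range they hold for the Triebel--Lizorkin bodies. There $G(z)$ is the $L_{p/2}$ quasi-norm of $t\mapsto\|(v_I^2z_I\mathbf 1_I(t))_I\|_{q/2}$, where $I$ runs over the dyadic intervals and the $v_I$ are positive weights.}

\subsection{Some comments on the role of orthogonality}

The restriction to orthonormal bases cannot be dropped. Take for $\Theta$ the unit ball of $\mathbb R^3$ and $m=2$. Every orthonormal basis has worst case error $1/\sqrt3$. Consider now a basis whose dual vectors are close to three coplanar unit vectors at angles $0$, $\pi/3$ and $2\pi/3$. The planes spanned by two of its elements are close to three equally spaced planes through a common line. The largest distance from a point of $\Theta$ to their union is then close to $\sin(\pi/6)=1/2$, which is smaller.

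On the other hand, the proof of Proposition \ref{main} below only uses the fact that $T_\Psi$ is an isometry. It therefore applies to the analysis coefficients in a Parseval frame, provided that $\sigma_m(x,\Psi)^2$ is read as the energy of the discarded coefficients.

\section{Optimality properties}

\subsection{A majorization inequality for quadratic forms}

Everything rests on the following finite dimensional statement.

\begin{prop}\label{key}
Let $E$ be a $k$-dimensional subspace of $\ell^2$ and let $A$ be a self-adjoint operator on $E$, with eigenvalues $b_1\le\cdots\le b_k$. For any numbers $y_1\ge\cdots\ge y_k>0$ there exists $c\in E$ such that
\begin{equation}\label{major}
\|c\|^2=\sum_{i=1}^ky_i,\qquad S_l(c)\le\sum_{i=1}^ly_i\quad(1\le l\le k),
\end{equation}
and
\begin{equation}\label{form}
\langle Ac,c\rangle\le\sum_{i=1}^kb_iy_i .
\end{equation}
\end{prop}

Condition (\ref{major}) says that the squared coordinates of $c$ are majorized by $y$. The bound (\ref{form}) is sharp. Indeed, if the eigenvectors of $A$ are coordinate vectors, a summation by parts shows that every $c\in E$ satisfying (\ref{major}) has $\langle Ac,c\rangle\ge\sum_ib_iy_i$. Taking all the $y_i$ equal to one and $A$ nonpositive gives back the theorem of Ball and Prodromou (2009).

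\subsection{Optimality of the reference basis}

We can now state the main result.

\begin{prop}\label{main}
Let $\Theta$ be given by (\ref{class}), suppose that (A1) and (A2) hold, and let $\Psi$ be any orthonormal basis of $H$. For every $\theta\in\Theta$ with finitely many nonzero coordinates, there exists $x\in\Theta$ such that
\begin{equation}\label{match}
\|x\|=\|\theta\|\quad\mbox{and}\quad\sigma_m(x,\Psi)\ge\sigma_m(\theta,e)\quad\mbox{for all }m\ge0 .
\end{equation}
If $\Theta$ is compact, this holds for every $\theta\in\Theta$. Whether or not $\Theta$ is compact,
\begin{eqnarray}
\sigma_m(\Theta,e)&\le&\sigma_m(\Theta,\Psi)\quad\mbox{for all }m\ge0,\label{opt}\\
\sup_{x\in\Theta}L_\varphi(x,e)&\le&\sup_{x\in\Theta}L_\varphi(x,\Psi)\quad\mbox{for all $\varphi$ as in (\ref{additive})}.\label{optadd}
\end{eqnarray}
\end{prop}

Inequality (\ref{optadd}) applies to the ideal risk. It also applies to the risk of an actual estimator. Suppose that $H=\mathbb R^N$ and that we observe $Y=x+\varepsilon Z$, where $Z$ is a standard Gaussian vector and $\varepsilon>0$. Soft thresholding at level $\tau\ge0$ in the basis $\Psi$ is the estimator
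$$
\widehat x_{\tau,\Psi}=\sum_{i=1}^N\eta_\tau(\langle Y,\psi_i\rangle)\,\psi_i,\qquad \eta_\tau(u)=\mathrm{sign}(u)\max(|u|-\tau,0).
$$

\begin{prop}\label{soft}
Under (A1) and (A2), for all $\varepsilon$, $\tau$ and $\Psi$,
$$
\sup_{x\in\Theta}E\|\widehat x_{\tau,e}-x\|^2\le\sup_{x\in\Theta}E\|\widehat x_{\tau,\Psi}-x\|^2 .
$$
\end{prop}

The concavity condition is not an artifact of the proof. In the Besov scale, the conclusion fails as soon as $p$ exceeds $2$.

\begin{prop}\label{besov}
Let $\Theta=\Theta^s_{p,q}$ be the Besov body of Example 2.
\begin{itemize}
\item[(i)] If $p\le2$ and $q\le2$, the wavelet basis is optimal for every $m$.
\item[(ii)] If $p>2$, there is an orthonormal basis $\Psi$ such that $\sigma_m(\Theta,\Psi)<\sigma_m(\Theta,e)$ for every $m\ge2$.
\end{itemize}
In particular, for $q\le2$ and $m\ge2$, the wavelet basis is optimal if and only if $p\le2$.
\end{prop}

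The basis in (ii) is obtained by replacing two wavelets of each level $j\ge1$ by their normalized sum and difference. We do not know what happens when $p\le2<q$.

\subsection{Exact value and uniqueness}

For the bodies of Example 1, the optimal error can be written down.

\begin{prop}\label{exact}
Suppose that $H$ has infinite dimension, that $0<p\le2$ and that $a_i\to0$. Put $W_k=\sum_{i\le k}a_i^{-p}$. Then, for every $m\ge0$,
\begin{equation}\label{value}
\min_\Psi\ \sigma_m(\Theta_p(a),\Psi)^2=\max_{k>m}\ \frac{k-m}{W_k^{2/p}} .
\end{equation}
If moreover $a$ is strictly decreasing and $k$ attains the maximum, every basis which is optimal for $m$ contains $e_1,\ldots,e_{k-1}$, up to sign. Consequently $e$ is, up to order and signs, the only basis which is optimal for infinitely many values of $m$.
\end{prop}

The right hand side of (\ref{value}) was obtained by Stepanets (2001) as the error in the basis $e$, and we recall the short argument for completeness. What is new is that no other basis does better, and that ties are so restricted. For these particular bodies the extremal elements have coefficients of equal modulus, so only the case of equal $y_i$ in Proposition \ref{key} is involved. The general case is what yields (\ref{match}) and, through it, all the classes and criteria of Section 2.

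\subsection{Tails of the error for Gaussian vectors}

Let $X=\sum_i\sqrt{\lambda_i}\,\xi_ie_i$ be a Gaussian element of $H$. Here the $\xi_i$ are independent standard normal variables, $\lambda_1\ge\lambda_2\ge\cdots>0$ and $\sum_i\lambda_i<\infty$, so that $e$ is the Karhunen--Lo\`eve basis of $X$.

\begin{prop}\label{gauss}
For every $m$ and every orthonormal basis $\Psi$, the limit below exists and satisfies
\begin{equation}\label{tail}
\lim_{t\to\infty}\frac1{t^2}\log\Pr\left(\sigma_m(X,\Psi)>t\right)\ \ge\ -\frac12\,\min_{k>m}\ \frac1{k-m}\sum_{i=1}^k\frac1{\lambda_i},
\end{equation}
with equality for $\Psi=e$. Suppose moreover that the $\lambda_i$ are distinct, that $k$ attains the minimum, and that $\Psi$ does not contain all of $e_1,\ldots,e_{k-1}$ up to sign. Then the inequality is strict, and
$$
E\,\sigma_m(X,e)^r<E\,\sigma_m(X,\Psi)^r\quad\mbox{for all large enough }r .
$$
\end{prop}

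The conjecture of Mallat and Zeitouni is the corresponding weak inequality for $r=2$. Our threshold on $r$ depends on $\Psi$, and the argument gives no information about $r=2$.

\section{An illustration}

Consider in $L^2[0,1]$ the class $\Theta$ of absolutely continuous functions such that $f(0)=0$ and $\int_0^1f'(t)^2dt\le1$. It is the ellipsoid with axes $e_i(t)=\sqrt2\sin((i-1/2)\pi t)$ and semi-axes $a_i=1/((i-1/2)\pi)$. These axes form the Karhunen--Lo\`eve basis of Brownian motion. Since $W_k=\pi^2k(4k^2-1)/12$, formula (\ref{value}) reads
$$
\min_\Psi\ \sigma_m(\Theta,\Psi)^2=\max_{k>m}\ \frac{12(k-m)}{\pi^2k(4k^2-1)} .
$$
Table \ref{tab} compares this error with that of the best linear approximation of dimension $m$, which is $a_{m+1}$.

\begin{table}[h!]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$m$ & maximizer $k$ & $\min_\Psi\sigma_m(\Theta,\Psi)$ & $a_{m+1}$ & ratio\\
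\hline
1 & 2 & 0.2013 & 0.2122 & 0.949\\
2 & 3 & 0.1076 & 0.1273 & 0.845\\
4 & 6 & 0.0532 & 0.0707 & 0.753\\
10 & 15 & 0.0212 & 0.0303 & 0.700\\
100 & 150 & 0.00212 & 0.00317 & 0.670\\
\hline
\end{tabular}
\caption{Optimal nonlinear and linear errors for the Sobolev ball of order one.}
\label{tab}
\end{table}

By Proposition \ref{exact}, an orthonormal basis which misses one of the first $k-1$ sine functions has a strictly larger worst case error. This applies for instance to the Haar basis, for every $m\ge1$.

More generally, if $p=2$ and $a_i\sim i^{-s}$ with $s>0$, then $W_k\sim k^{2s+1}/(2s+1)$. The maximum in (\ref{value}) is reached for $k\sim m(2s+1)/(2s)$, and
$$
\lim_{m\to\infty}\ \frac{\min_\Psi\sigma_m(\Theta_2(a),\Psi)}{a_{m+1}}=\left(\frac{2s}{2s+1}\right)^s .
$$
This constant equals $2/3$ for $s=1$ and decreases to $1/\sqrt{\mathrm e}\approx0.607$ as $s$ grows. It measures exactly what can be gained on such an ellipsoid by selecting the coefficients adaptively, when the orthonormal basis is chosen freely.

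\section*{Appendix: proofs}

We first isolate one step of the construction behind Proposition \ref{key}, and we keep the notations of that proposition. Let $u_1,\ldots,u_k$ be orthonormal eigenvectors of $A$ associated with $b_1,\ldots,b_k$. Put $E_j=\mathrm{span}(u_1,\ldots,u_j)$, $Y_0=0$, $Y_j=y_1+\cdots+y_j$, and
$$
C_j=\left\{c\in E_j:\ \|c\|^2\le Y_j,\ \ S_l(c)\le Y_l\ \mbox{ for }1\le l<j\right\}.
$$
Since $S_l(c)\le\|c\|^2$, we have $C_1\subset C_2\subset\cdots\subset C_k$.

\begin{lem}\label{step}
For $1\le j\le k$ and $c'\in C_j$, there exists $c\in C_j$ such that $\|c\|^2=Y_j$ and
\begin{equation}\label{onestep}
\langle Ac,c\rangle\le\langle Ac',c'\rangle+b_j\left(Y_j-\|c'\|^2\right).
\end{equation}
\end{lem}

\begin{proof} of Lemma \ref{step}.\\
For $l\ge1$, the function $S_l^{1/2}$ is the supremum over the sets of $l$ indices of the Euclidean norm of the corresponding coordinates. It is thus convex and continuous, and $C_j$ is a compact convex subset of $E_j$. The quadratic form
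$$
Q(c)=b_j\|c\|^2-\langle Ac,c\rangle
$$
is nonnegative on $E_j$, hence convex. It attains its maximum over $C_j$ at an extreme point $c$. If we show that $\|c\|^2=Y_j$, then (\ref{onestep}) is just the inequality $Q(c)\ge Q(c')$.

Suppose that $\|c\|^2<Y_j$. Let $r$ be the largest $l\in\{0,\ldots,j-1\}$ such that $S_l(c)=Y_l$, which exists because $S_0(c)=Y_0=0$. We have $S_{r+1}(c)<Y_{r+1}$. This follows from the choice of $r$ if $r<j-1$, and from $S_j(c)\le\|c\|^2<Y_j$ if $r=j-1$. When $r\ge1$, using also $S_{r-1}(c)\le Y_{r-1}$, we get
$$
c_{(r)}^2=S_r(c)-S_{r-1}(c)\ \ge\ y_r\ \ge\ y_{r+1}\ >\ S_{r+1}(c)-S_r(c)=c_{(r+1)}^2 .
$$
So the set $I$ of the indices of the $r$ largest coordinates of $c$ is well defined, and these coordinates are separated from the other ones by a positive gap. When $r=0$ we take $I=\emptyset$.

Since $\dim E_j=j>r$, there is a nonzero $h\in E_j$ which vanishes on $I$. For small $\delta>0$, the $r$ largest coordinates of $c\pm\delta h$ are still those indexed by $I$, and their values are unchanged. Thus $S_l(c\pm\delta h)=S_l(c)\le Y_l$ for $l\le r$. The remaining constraints defining $C_j$ are finitely many and are strict at $c$, so they hold at $c\pm\delta h$ by continuity. Both points belong to $C_j$, which contradicts the extremality of $c$.
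\end{proof}

\begin{proof} of Proposition \ref{key}.\\
Start from $c^0=0$. For $j=1,\ldots,k$, apply Lemma \ref{step} to $c'=c^{j-1}\in C_j$ and call $c^j$ the result. Then $\|c^j\|^2=Y_j$ and
$$
\langle Ac^j,c^j\rangle\le\langle Ac^{j-1},c^{j-1}\rangle+b_jy_j .
$$
The vector $c^k\in C_k$ satisfies (\ref{major}), and summing over $j$ gives (\ref{form}).
\end{proof}

\begin{proof} of Proposition \ref{main}.\\
Let $\theta\in\Theta$ have a finite support $J$, with $k$ elements. We may assume that $k\ge1$, since otherwise $x=0$ is suitable. The point $z=(\theta_i^2)_{i\in J}$ is interior to $[0,\infty)^J$. By (A2), the restriction of $G$ has a supergradient $(\beta_i)_{i\in J}$ at $z$, that is,
\begin{equation}\label{tangent}
G(z')\le G(z)+\sum_{i\in J}\beta_i(z_i'-z_i)\quad\mbox{for all }z'\in[0,\infty)^J .
\end{equation}
Let $E$ be the span of the orthonormal vectors $T_\Psi e_i$, $i\in J$, and define $A$ on $E$ by $AT_\Psi e_i=\beta_iT_\Psi e_i$. Its eigenvalues $b_1\le\cdots\le b_k$ are the $\beta_i$ in increasing order. Let $y_1\ge\cdots\ge y_k$ be the $z_i$ in decreasing order.

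Proposition \ref{key} gives a vector $c=T_\Psi x$, with $x$ supported by $J$, such that
$$
\sum_{i\in J}\beta_ix_i^2=\langle Ac,c\rangle\le\sum_{l=1}^kb_ly_l\le\sum_{i\in J}\beta_iz_i ,
$$
the last step being the rearrangement inequality. By (\ref{tangent}), $G((x_i^2)_i)\le G(z)\le1$, so that $x\in\Theta$. By (\ref{major}), $\|x\|=\|\theta\|$ and $S_m(T_\Psi x)\le S_m(T_e\theta)$ for $m\le k$. The latter inequality also holds for $m>k$, because then $S_m(T_e\theta)=\|\theta\|^2$. This proves (\ref{match}).

Now let $\theta\in\Theta$ be arbitrary. Its truncations $\theta^N=\sum_{i\le N}\theta_ie_i$ belong to $\Theta$ by (A1), and they converge to $\theta$. Let $x^N\in\Theta$ be associated with $\theta^N$ as above. Then
$$
\sigma_m(\theta,e)=\lim_N\sigma_m(\theta^N,e)\le\sup_N\sigma_m(x^N,\Psi)\le\sigma_m(\Theta,\Psi),
$$
which gives (\ref{opt}). If $\Theta$ is compact, any limit point of $(x^N)$ satisfies (\ref{match}), by continuity of the norm and of $\sigma_m$.

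To prove (\ref{optadd}), note that for $c\in\ell^2$ and $t>0$,
$$
\sum_i\min(c_i^2,t)=\min_{m\ge0}\left(mt+\sigma_m(c)^2\right),
$$
the minimum being attained when $m$ is the number of indices such that $c_i^2>t$. Hence (\ref{match}) implies $L_\varphi(x^N,\Psi)\ge L_\varphi(\theta^N,e)$ for $\varphi(u)=\min(u,t)$, and also for $\varphi(u)=u$. A general $\varphi$ can be written
$$
\varphi(u)=\kappa u+\int_{(0,\infty)}\min(u,t)\,d\nu(t),
$$
where $\kappa\ge0$ is the limit of $\varphi'$ at infinity and $\nu=-d\varphi'$ is a nonnegative measure. So the same inequality holds for $\varphi$. Since $L_\varphi(\theta^N,e)$ increases to $L_\varphi(\theta,e)$, we obtain (\ref{optadd}).
\end{proof}

\begin{proof} of Proposition \ref{soft}.\\
Let $\xi$ be standard normal. For $\mu\in\mathbb R$, the quantity $E(\eta_\tau(\mu+\varepsilon\xi)-\mu)^2$ is an even function of $\mu$, which we denote by $\rho(\mu^2)$. The noise is standard Gaussian in every orthonormal basis, so
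$$
E\|\widehat x_{\tau,\Psi}-x\|^2=\sum_{i=1}^N\rho\left(\langle x,\psi_i\rangle^2\right).
$$
The map $\mu\mapsto\eta_\tau(\mu+\varepsilon\xi)-\mu$ is Lipschitz. It equals $-\mu$ where $|\mu+\varepsilon\xi|\le\tau$ and is locally constant elsewhere. Differentiating under the expectation gives the classical formula
$$
\rho'(u)=\Pr\left(|\sqrt u+\varepsilon\xi|\le\tau\right),\qquad u>0 .
$$
This is nonnegative and nonincreasing in $u$. Thus $\varphi=\rho-\rho(0)$ is admissible in (\ref{additive}), the risk equals $N\rho(0)+L_\varphi(x,\Psi)$, and (\ref{optadd}) concludes.
\end{proof}

\begin{proof} of Proposition \ref{besov}.\\
Part (i) follows from Example 2 and (\ref{opt}).

For (ii), let $\Psi$ be obtained by replacing two wavelets $f,g$ of each level $j\ge1$ by $(f+g)/\sqrt2$ and $(f-g)/\sqrt2$. Fix $m\ge2$. By compactness, $\sigma_m(\Theta,\Psi)=\sigma_m(x,\Psi)$ for some $x\in\Theta$. Since $\sigma_m(\Theta,e)>0$, we may assume that $\sigma_m(x,\Psi)>0$.

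Let $\bar x$ have the same energy as $x$ in each level, with wavelet coefficients of constant modulus within each level. Choose $m$ largest wavelet coefficients of $\bar x$, and let $m_j$ of them lie in level $j$. The basis $\Psi$ preserves the levels. Hence the $m_j$ largest $\Psi$-coefficients of $x$ in level $j$ carry at least the fraction $m_j2^{-j}$ of the energy of that level. Summing over $j$, we get
\begin{equation}\label{flat}
S_m(T_\Psi x)\ge S_m(T_e\bar x),\quad\mbox{that is,}\quad\sigma_m(x,\Psi)\le\sigma_m(\bar x,e).
\end{equation}

Suppose first that the moduli of the wavelet coefficients of $x$ are not constant within some level. As $p>2$ and $q<\infty$, H\"older's inequality and its equality case give $\|\bar x\|_{s,p,q}<\|x\|_{s,p,q}\le1$. By (\ref{flat}) and homogeneity,
$$
\sigma_m(x,\Psi)\le\|\bar x\|_{s,p,q}\ \sigma_m(\Theta,e)<\sigma_m(\Theta,e).
$$

Otherwise we can take $\bar x=x$, and it is enough to show that (\ref{flat}) is strict. Since $\sigma_m(x,e)>0$, the $m$ chosen coefficients are nonzero. Level $0$ has a single element and $m\ge2$, so that $m_j\ge1$ for some $j\ge1$. Let $\alpha>0$ be the common modulus in this level. The $\Psi$-coefficients of $x$ there have moduli $\sqrt2\,\alpha,\alpha,\ldots,\alpha,0$.

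If $m_j<2^j$, the $m_j$ largest of them carry the energy $(m_j+1)\alpha^2>m_j\alpha^2$, and (\ref{flat}) is strict. If $m_j=2^j$, the whole energy of the level is carried by $m_j-1$ of them, so that $S_{m-1}(T_\Psi x)\ge S_m(T_ex)$. Since $\sigma_m(x,\Psi)>0$, we also have $S_m(T_\Psi x)>S_{m-1}(T_\Psi x)$, and (\ref{flat}) is again strict.
\end{proof}

\begin{proof} of Proposition \ref{exact}.\\
Since $a_i\to0$, we have $W_k/k\to\infty$. As $2/p\ge1$, the ratios in (\ref{value}) tend to zero and their maximum $V$ is attained. By (\ref{opt}), formula (\ref{value}) amounts to $\sigma_m(\Theta_p(a),e)^2=V$. The elements $W_k^{-1/p}(e_1+\cdots+e_k)$ of $\Theta_p(a)$ give the lower bound.

For the upper bound, take $x\in\Theta_p(a)$ and let $t_1\ge t_2\ge\cdots$ be the largest of the $|x_i|^p$ in decreasing order. The weights $a_i^{-p}$ are nondecreasing, so $\sum_ia_i^{-p}t_i\le1$. Put $\omega_k=W_k(t_k-t_{k+1})\ge0$. Then
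$$
\sum_k\omega_k=\sum_ia_i^{-p}t_i\le1\qquad\mbox{and}\qquad t_i=\sum_{k\ge i}\frac{\omega_k}{W_k}.
$$
The function $u\mapsto u^{2/p}$ is convex and vanishes at zero. Jensen's inequality then gives $t_i^{2/p}\le\sum_{k\ge i}\omega_kW_k^{-2/p}$, whence
$$
\sigma_m(x,e)^2=\sum_{i>m}t_i^{2/p}\le\sum_{k>m}\omega_k\,\frac{k-m}{W_k^{2/p}}\le V .
$$

We turn to uniqueness. Let $a$ be strictly decreasing and let $k$ be a maximizer. Suppose that $j<k$ is the first index such that neither $e_j$ nor $-e_j$ belongs to $\Psi$. We use Lemma \ref{step} with $u_i=T_\Psi e_i$, $b_i=a_i^{-p}$ and $y_i=1$ for $i\le k$.

The vectors $u_1,\ldots,u_{j-1}$ are distinct coordinate vectors, up to sign. The unit vector $u_j$ vanishes on these coordinates, and all its entries have modulus less than one. We can therefore choose $t$ with $1<t^2\le2$ such that all the entries of
$$
c'=u_1+\cdots+u_{j-1}+t\,u_j
$$
lie in $[-1,1]$. As $\|c'\|^2=j-1+t^2\le j+1$, we have $c'\in C_{j+1}$. Lemma \ref{step} provides $c^{j+1}\in C_{j+1}$ with $\|c^{j+1}\|^2=j+1$ and
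$$
\langle Ac^{j+1},c^{j+1}\rangle\le\sum_{i<j}b_i+t^2b_j+(2-t^2)b_{j+1}=W_{j+1}-\delta ,
$$
where $\delta=(t^2-1)(b_{j+1}-b_j)>0$. Applying the lemma successively with the indices $j+2,\ldots,k$, we obtain $x\in\mathrm{span}(e_1,\ldots,e_k)$ such that
$$
\|x\|^2=k,\qquad S_m(T_\Psi x)\le m,\qquad\sum_{i\le k}b_ix_i^2\le W_k-\delta .
$$
The concavity bound $u^{p/2}\le1+\frac p2(u-1)$ gives $\sum_ia_i^{-p}|x_i|^p\le W_k-p\delta/2$. Rescaling $x$ so that it belongs to $\Theta_p(a)$, we conclude that
$$
\sigma_m(\Theta_p(a),\Psi)^2\ge\frac{k-m}{(W_k-p\delta/2)^{2/p}}>V .
$$
Hence $\Psi$ is not optimal. The last assertion follows because $k-1\ge m$.
\end{proof}

\begin{proof} of Proposition \ref{gauss}.\\
We use the large deviation principle for Gaussian measures (Deuschel and Stroock, 1989, Section 3.4). With $I(x)=\frac12\sum_ix_i^2/\lambda_i$, it states that
$$
\liminf_{t\to\infty}t^{-2}\log\Pr(X\in tO)\ge-\inf_OI,\qquad\limsup_{t\to\infty}t^{-2}\log\Pr(X\in tF)\le-\inf_FI
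$$
for every open set $O$ and every closed set $F$ of $H$. Take $O=\{\sigma_m(\cdot,\Psi)>1\}$ and $F=\{\sigma_m(\cdot,\Psi)\ge1\}$. Let $K=\{I\le1/2\}$, which is the ellipsoid $\Theta_2(a)$ with $a_i=\sqrt{\lambda_i}$, and let $s_\Psi=\sigma_m(K,\Psi)$. By homogeneity both infima equal $1/(2s_\Psi^2)$, so the limit in (\ref{tail}) exists and equals $-1/(2s_\Psi^2)$. Inequality (\ref{tail}), its equality case and its strict form now follow from Proposition \ref{exact} with $p=2$.

In the strict case, choose $s_e<s_1<s_2<s_\Psi$. There is a constant $C$ such that
$$
\Pr(\sigma_m(X,e)>t)\le C\exp\left(-t^2/(2s_1^2)\right)\quad\mbox{for all }t\ge0 .
$$
Integrating, $E\,\sigma_m(X,e)^r\le C(2s_1^2)^{r/2}\,\Gamma(1+r/2)$. On the other hand, for large $r$, the tail probability at $t=s_2\sqrt r$ gives
$$
E\,\sigma_m(X,\Psi)^r\ge(s_2\sqrt r)^r\exp(-r/2).
$$
By Stirling's formula, the ratio of this lower bound to the previous upper bound is of order $r^{-1/2}(s_2/s_1)^r$, which tends to infinity.
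\end{proof}

\section*{References}
\begin{description}

\item Ball, K. and Prodromou, M. (2009). A sharp combinatorial version of Vaaler's theorem. \textit{Bull. London Math. Soc.}, \textbf{41}, 853-858.

\item Deuschel, J.D. and Stroock, D.W. (1989). \textit{Large Deviations.} Academic Press, Boston.

\item Deville, J.C. and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \textit{Biometrika}, \textbf{91}, 893-912.

\item DeVore, R.A. (1998). Nonlinear approximation. \textit{Acta Numerica}, \textbf{7}, 51-150.

\item DeVore, R., Petrova, G. and Temlyakov, V. (2003). Best basis selection for approximation in $L_p$. \textit{Found. Comput. Math.}, \textbf{3}, 161-185.

\item Donoho, D.L. (1993). Unconditional bases are optimal bases for data compression and for statistical estimation. \textit{Appl. Comput. Harmon. Anal.}, \textbf{1}, 100-115.

\item Donoho, D.L. and Johnstone, I.M. (1994). Ideal spatial adaptation by wavelet shrinkage. \textit{Biometrika}, \textbf{81}, 425-455.

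\item Donoho, D.L. and Johnstone, I.M. (1998). Minimax estimation via wavelet shrinkage. \textit{Ann. Statist.}, \textbf{26}, 879-921.

\item Gao, M., Ji, Z. and Liu, C. (2026). A correlation-gap bound for nonlinear Gaussian PCA. arXiv:2607.15035.

\item Kashin, B.S. (1985). Approximation properties of complete orthonormal systems. \textit{Trudy Mat. Inst. Steklov}, \textbf{172}, 187-191.

\item Kashin, B.S. and Temlyakov, V.N. (1994). On best $m$-term approximations and the entropy of sets in the space $L^1$. \textit{Math. Notes}, \textbf{56}, 1137-1157.

\item Kolmogorov, A.N. (1936). \"Uber die beste Ann\"aherung von Funktionen einer gegebenen Funktionenklasse. \textit{Ann. of Math.}, \textbf{37}, 107-110.

\item Litvak, A.E. and Tikhomirov, K. (2018). Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis. \textit{Ann. Appl. Probab.}, \textbf{28}, 2083-2104.

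\item Mallat, S. and Zeitouni, O. (2011). A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction. arXiv:1109.0489.

\item Pietsch, A. (1974). $s$-Numbers of operators in Banach spaces. \textit{Studia Math.}, \textbf{51}, 201-223.

\item Stepanets, A.I. (2001). Approximation characteristics of the spaces $S^p_\varphi$ in different metrics. \textit{Ukrainian Math. J.}, \textbf{53}, 1340-1374.

\end{description}

\end{document}
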